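\documentclass[a4paper,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\inv{^{-1}}
\newcommand\cC{\mathcal{C}}
\newcommand\cW{\mathcal{W}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{{\bf Negative closed walks of signed graphs:\\ A finite and stable characterization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The negative closed walks of a signed graph are those that traverse negative edges an odd number of times. Naserasr, Sopena and Zaslavsky characterized the possible sets of negative closed walks on a graph by the exclusive 3-walk property, a parity condition on infinitely many triples of walks.

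We give a finite and stable form of their theorem. Let $G$ be a connected graph of order $n$ and diameter $D$, with at least two edges. We first show that the property, restricted to closed walks of length at most $L$, remains a characterization whenever $L\ge\min\{2D+2,\lfloor 2(n+2)/3\rfloor\}$. Both bounds are sharp. We then show that, for such $L$, a set that violates a proportion $\eps$ of the conditions agrees with some signature on all but a proportion $O_G(L\eps/\log(2/\eps))$ of the closed walks. This rate is best possible for every $G$. When $L$ exceeds a constant multiple of the mixing time, a bound $O(L\eps)$ holds with an absolute constant. The upper bounds extend to abelian gain graphs.
\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

Zaslavsky \cite{Z81} proved that the sets of negative cycles of signed graphs are recognized by a parity condition on theta subgraphs. For the study of homomorphisms one needs closed walks, and the corresponding theorem is due to Naserasr, Sopena and Zaslavsky \cite{NSZ}, with a correction by Szepietowski \cite{Sz}. Their condition is called the exclusive 3-walk property. Chen and Naserasr \cite[Theorem 5.1]{CN} have recently extended the theorem to signings by fourth roots of unity.

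These theorems on closed walks assume the condition for walks of every length, and without exception. Here we determine how far each of the two assumptions can be relaxed.

Suppose first that only the closed walks of length at most $L$ are given. In general, conditions on three walks are then not enough: Wang and Yu \cite{WY} found arbitrarily large minimal obstructions to making all cycles of a given even length negative. We prove that they are enough if $L\ge 2D+2$, where $D$ is the diameter, or if $L\ge\lfloor2(n+2)/3\rfloor$, where $n$ is the order (Theorem~\ref{thm:diam} and Corollary~\ref{cor:order}). Neither bound can be lowered, for any $D\ge1$ or $n\ge4$. For all other $L$ we still describe every set that satisfies the conditions.

Our main result, Theorem~\ref{thm:main}, allows exceptions as well. If a proportion $\eps$ of the conditions fail, then some signature is wrong on only a proportion $O_G(L\eps/\log(2/\eps))$ of the closed walks. Theorem~\ref{thm:lower} gives a matching lower bound for every connected graph with at least two edges. Thus, as $L$ grows, the characterization survives a failure rate $o((\log L)/L)$, but not one of order $(\log L)/L$. The theorem of \cite{NSZ} is the case $\eps=0$, $L\to\infty$.

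Stability theorems of this kind go back to the linearity test of Blum, Luby and Rubinfeld \cite{BLR}; see also \cite{DDGKS} for direct sums and \cite{KL} for tests on triangles. We borrow the use of a random root from the theory of coboundary expansion \cite{LM,Gr}, and our lower bound is modeled on the counting quasimorphisms of Brooks \cite{Br}. The difficulty in our setting is that almost all triples consist of three walks of length about $L/2$, so the induction on short walks used in the exact theory is not available.

Section~\ref{sec:term} fixes the terminology. Section~\ref{sec:finite} treats closed walks of bounded length and Section~\ref{sec:stable} treats stability. The last section discusses the dependence on the graph.

\section{Terminology and Notation for Walks and Gains}\label{sec:term}

\subsection{Graphs and walks}

Throughout, $G$ is a finite connected graph with at least two edges, of order $n$ and diameter $D$. Loops and parallel edges are permitted; a \emph{link} is an edge that is not a loop. Walks are alternating sequences of vertices and edges, as in \cite{NSZ}. We write $|W|$ for the length of a walk, $W\inv$ for its inverse and $WW'$ for a concatenation. A vertex is a walk of length $0$, and an edge with a direction of traversal is a walk of length $1$; a loop has only one direction. If $PQ$ is closed, then $QP$ is a \emph{rotation} of it. The set of closed walks of length at most $L$ is $\cC_L$.

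A \emph{triple} consists of three walks $(W_1,W_2,W_3)$ with a common first vertex and a common last vertex. Its \emph{type} is $(|W_1|,|W_2|,|W_3|)$. Its closed walks are $W_1W_2\inv$, $W_2W_3\inv$ and $W_1W_3\inv$. It is an \emph{$L$-triple} if all three lie in $\cC_L$.

\subsection{Signed graphs and gain graphs}

Let $\Gamma$ be an additive abelian group; if $G$ has a loop we assume $\Gamma=\Z_2$. A \emph{gain function} assigns $s(e)\in\Gamma$ to each walk $e$ of length $1$, with $s(e\inv)=-s(e)$. The gain $s(W)$ of a walk is the sum of the gains of its steps. For $\Gamma=\Z_2$ a gain function is a signature, with $1$ standing for the negative sign, and we identify a set $\cW$ of closed walks with its indicator function.

A $\Gamma$-valued function $f$ on closed walks \emph{satisfies} a triple if
\begin{equation}\label{eq:triple}
f(W_1W_2\inv)+f(W_2W_3\inv)=f(W_1W_3\inv).
\end{equation}
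In this language, the theorem to be strengthened is the following.

\begin{theorem}[{\cite[Theorem 10]{NSZ}, \cite{Sz}}]\label{thm:NSZ}
A set of closed walks of $G$ is the set of negative closed walks of a signature if and only if it is invariant under rotation and satisfies every triple.
\end{theorem}

\subsection{Counting walks}

Let $N_k(x,y)$ be the number of $xy$-walks of length $k$. Let $\lambda$ be the largest eigenvalue of the symmetric matrix $N_1$ and $\phi$ its positive unit eigenvector. Then $N_k(x,y)\le\lambda^k$, and $\lambda\ge\sqrt2$ because some vertex meets two edges. Put $\pi(x)=\phi(x)^2$ and $\pi_*=\min_x\pi(x)$.

If $G$ is bipartite, its two color classes are its \emph{sides}, each of $\pi$-measure $1/2$, and a length is \emph{feasible} for $x,y$ if it has the parity of their distance. Otherwise $V(G)$ is the only side and every length is feasible. The \emph{mixing time} $t$ is the least positive integer such that
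\begin{equation}\label{eq:mix}
\tfrac12\lambda^k\phi(x)\phi(y)\le N_k(x,y)\le4\lambda^k\phi(x)\phi(y)
\end{equation}
for all $x,y$ and all feasible $k\ge t$. It exists by the Perron--Frobenius theorem. For example, $t=O(\log n)$ in regular expanders.

\section{Closed Walks of Bounded Length}\label{sec:finite}

\subsection{Systems of short closed walks}

\begin{definition}[3-walk property up to length $L$]
A function $f:\cC_L\to\Gamma$ has the \emph{3-walk property} if it is invariant under rotation and satisfies every $L$-triple. It is \emph{realizable} if it agrees on $\cC_L$ with a gain function. The length $L$ is \emph{sufficient} for $G$ if every $f:\cC_L\to\Gamma$ with the 3-walk property is realizable.
\end{definition}

Realizable functions clearly have the property. The first consequences of the property are as in \cite{NSZ}.

\begin{proposition}\label{prop:basic}
If $f$ has the 3-walk property, then the following hold whenever the closed walks involved lie in $\cC_L$.
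\begin{itemize}
\item[{\rm[i]}] $f(PP\inv)=0$.
\item[{\rm[ii]}] $f(W\inv)=-f(W)$.
\item[{\rm[iii]}] $f(WW')=f(W)+f(W')$ for closed walks $W,W'$ with the same first vertex.
\end{itemize}
\end{proposition}

\begin{proof}
Use the triples $(P,P,P)$, $(v,W,v)$ and $(W,v,(W')\inv)$, where $W$ starts at $v$.
\end{proof}

For all vertices $p,x$ fix a shortest $px$-path $P_{px}$.

\begin{lemma}\label{lem:root}
If $f$ has the 3-walk property, then for each vertex $p$ there is a gain function $s_p$ that agrees with $f$ on all members of $\cC_L$ passing through $p$.
\end{lemma}

\begin{proof}
For $e$ from $x$ to $y$ put $s_p(e)=f(P_{px}eP_{py}\inv)$ if this walk is in $\cC_L$, and $s_p(e)=0$ otherwise. This is a gain function by Proposition~\ref{prop:basic}[ii]. Let $W=v_0e_1v_1\cdots e_kv_k\in\cC_L$, rotated so that $v_0=p$. Write $P_i=P_{pv_i}$, and let $U_i$ consist of the first $i$ steps of $W$. Since $|P_i|\le\min\{i,k-i\}$, the triple $(U_{i-1},P_{i-1},P_ie_i\inv)$ is an $L$-triple. Hence
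\[
f(U_{i-1}P_{i-1}\inv)+s_p(e_i)=f(U_iP_i\inv).
\]
Summing over $i$ gives $s_p(W)=f(W)$.
\end{proof}

To compare different roots, define the \emph{comparison walks} of a link $a$ from $p$ to $q$ to be the closed walks
\[
P_{px}P_{qx}\inv a\inv\quad(x\in V(G))\qquad\text{and}\qquad P_{px}eP_{qy}\inv a\inv\quad(e\text{ from $x$ to $y$}).
\]
They lead to a description that is valid for every $L$.

\begin{theorem}\label{thm:allL}
A function $f:\cC_L\to\Gamma$ has the 3-walk property if and only if there is a family of gain functions $(s_p)_{p\in V(G)}$ such that
\begin{enumerate}[{\rm(a)}]
\item $f(W)=s_p(W)$ whenever $W\in\cC_L$ starts at $p$, and
\item for every link from $p$ to $q$, the functions $s_p$ and $s_q$ agree on its comparison walks of length at most $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{lem:root}, since the comparison walks pass through both $p$ and $q$.

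Conversely, (a) gives \eqref{eq:triple}. For invariance under rotation it is enough to show that $s_p$ and $s_q$ agree on each $Ua\inv\in\cC_L$, where $a$ is a link from $p$ to $q$. If $U=v_0e_1\cdots e_kv_k$, then every gain function $s$ satisfies
\begin{equation}\label{eq:compare}
s(Ua\inv)=\sum_{i=1}^k s(P_{pv_{i-1}}e_iP_{qv_i}\inv a\inv)-\sum_{i=1}^{k-1}s(P_{pv_i}P_{qv_i}\inv a\inv).
\end{equation}
All walks on the right have length at most $k+1\le L$, so (b) applies.
\end{proof}

\begin{theorem}\label{thm:diam}
Every $L\ge2D+2$ is sufficient.
\end{theorem}

\begin{proof}
All comparison walks now lie in $\cC_L$. By \eqref{eq:compare}, for a link $a$ from $p$ to $q$ the functions $s_p$ and $s_q$ agree on closed walks $Ua\inv$ of any length. A closed walk $W$ starting at $x$ has the same gain as $P_{px}WP_{px}\inv aa\inv$, so they agree on all closed walks. As $G$ is connected, any one $s_p$ realizes $f$.
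\end{proof}

For a function given on all closed walks, the $s_p$ of Lemma~\ref{lem:root} is the same for all $L\ge2D+2$. Theorem~\ref{thm:NSZ} follows, for every $\Gamma$.

\begin{corollary}
For $\Gamma=\Z_2$, one can decide in polynomial time whether a given length $L$ is sufficient for a given graph.
\end{corollary}

\begin{proof}
The families satisfying (b) are the solutions of a linear system of polynomial size. Such a family gives a realizable function if and only if one signature agrees, for every $p$, with $s_p$ on those walks $P_{px}eP_{py}\inv$ that lie in $\cC_L$. Indeed, the gain of any member of $\cC_L$ starting at $p$ is a sum of gains of these walks. This is another linear system. The realizable functions form a subspace, so it suffices to check a basis of the space of families.
\end{proof}

\subsection{Subdivisions of $K_4$}

A \emph{quadrilateral} of a subdivision of $K_4$ is one of its three cycles through all four branch vertices. We shall see that long quadrilaterals are present whenever a length is not sufficient.

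To break ties, number the edges $1,2,\dots$ and give the $j$th edge the weight $1+2^{-j}$. Write $w$ for total weight. Distinct edge sets have distinct weights, and a set with fewer edges is lighter. In this subsection cycles are directed and are taken up to rotation. Let $f$ be defined on the cycles of weight less than $\omega\le\infty$. We call $f$ \emph{additive} if $f(C\inv)=-f(C)$ and \eqref{eq:triple} holds for the three paths of every theta subgraph whose cycles all have weight less than $\omega$.

\begin{lemma}\label{lem:ball}
Let $f$ be additive, let $z$ be a vertex, and let $d$ denote weighted distance from $z$. Some gain function agrees with $f$ on every cycle $C$ for which $w^*(C):=w(C)+2d(C)$ is less than $\omega$.
\end{lemma}

\begin{proof}
Let $T$ be the tree of lightest paths from $z$. Put $s(e)=f(C_e)$ if $e\notin T$ and its fundamental cycle $C_e$, directed along $e$, has weight less than $\omega$. Put $s(e)=0$ otherwise. We show that $f(C)=s(C)$ by induction on $w^*(C)$.

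Let $u$ be the vertex of $C$ nearest to $z$, and let $T_u$ be the $zu$-path in $T$. We may assume that $C$ is not fundamental. Then $C$ has a vertex $v\ne u$ whose tree edge toward $z$ is not in $C$. Lightest paths are unique, so
\begin{equation}\label{eq:strict}
d(v)<d(u)+w(J)\quad\text{for both $uv$-arcs $J$ of $C$.}
\end{equation}
Follow $T$ from $v$ toward $z$ until the next vertex $v'$ of $C\cup T_u$. If $v'\in T_u$, continue along $T_u$ to $u$. The resulting path $R$ forms a theta graph with $C$. It suffices to show that the other two cycles of this theta graph have smaller $w^*$.

If $v'\in T_u$, each of them consists of $R$ and an arc $I$ of $C$. Its value of $w^*$ is at most $w(I)+d(u)+d(v)$, which is less than $w^*(C)$ by \eqref{eq:strict}.

If $v'\notin T_u$, then $R$ is the lightest $vv'$-path. The new cycle through $u$ is therefore lighter than $C$. The other consists of $R$ and the $vv'$-arc $I$ avoiding $u$. Its value of $w^*$ is at most $w(I)+d(v)+d(v')$. This is less than $w^*(C)$ by \eqref{eq:strict} and the triangle inequality for $d(v')$.
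\end{proof}

\begin{theorem}\label{thm:K4}
If $L$ is not sufficient for $G$, then $G$ contains a subdivision of $K_4$ whose three quadrilaterals all have length greater than $L$.
\end{theorem}

\begin{proof}
Suppose there is no such subdivision, and let $f:\cC_L\to\Gamma$ have the 3-walk property. Its restriction to cycles is additive, with $\omega=L+1$. We extend this restriction one cycle at a time, keeping it additive.

Let $C$ be a lightest cycle not yet treated. A \emph{shortcut} is a path that forms a theta graph with $C$ and is lighter than both arcs between its ends. Its \emph{value} is $f(C')+f(C'')$, where $C',C''$ are the other two cycles of the theta graph, directed along $C$. If all shortcuts have the same value, we take it as $f(C)$, or take $0$ if there is no shortcut, and put $f(C\inv)=-f(C)$. So consider two shortcuts.

If they share a vertex $z$, apply Lemma~\ref{lem:ball} at $z$ with $\omega=w(C)$. The resulting gain function $s$ agrees with $f$ on the cycles defining their values, so both values equal $s(C)$.

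If they are disjoint and their ends do not alternate on $C$, draw both inside $C$. The three inner faces are lighter than $C$. By additivity, both values equal the sum of $f$ over these faces.

Otherwise they form with $C$ a subdivision of $K_4$, whose four subdivided triangles are lighter than $C$. Orient these triangles coherently, as the faces of a tetrahedron. Up to sign, the difference of the two values is the sum of $f$ over the four faces. By assumption some quadrilateral $C^*$ has length at most $L$. It divides the faces into two pairs, whose sums are $f(C^*)$ and $-f(C^*)$. Thus the values are equal.

When all cycles have been treated, Lemma~\ref{lem:ball} with $\omega=\infty$ gives a gain function $s$ agreeing with $f$ on all cycles in $\cC_L$. Any other nontrivial closed walk has the form $ee\inv$, or can be rotated into a concatenation of two shorter closed walks. Proposition~\ref{prop:basic} and induction give $f=s$ on $\cC_L$.
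\end{proof}

\begin{corollary}\label{cor:order}
Every $L\ge\lfloor2(n+2)/3\rfloor$ is sufficient. If $G$ has no $K_4$-minor, every $L$ is sufficient.
\end{corollary}

\begin{proof}
A subdivision of $K_4$ in $G$ has at most $n+2$ edges, each lying in two quadrilaterals. Hence $3(L+1)\le2(n+2)$ whenever $L$ is not sufficient.
\end{proof}

The extremal examples are pyramids and prisms, which are familiar from Truemper's theorem on the parities of chordless cycles \cite{Tr}.

\begin{proposition}\label{prop:sharp}
Let $\Gamma=\Z_2$. For every $D\ge1$ there is a graph of diameter $D$ for which $2D+1$ is not sufficient. For every $n\ge4$ there is a graph of order $n$ for which $\lfloor2(n+2)/3\rfloor-1$ is not sufficient.
\end{proposition}

\begin{proof}
Form a pyramid by joining an apex to the vertices of a triangle by three paths of length $D$, and let $L=2D+1$. It has diameter $D$ and order $3D+1$. Adding a pendant edge gives order $3D+2$. For order $3j$, $j\ge2$, form a prism by joining two triangles by three disjoint paths of length $j-1$, and let $L=2j$.

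In each case let $C$ be the face, of length $L$, between two of the three paths. Let $\cW$ consist of the closed walks of length $L$ that go around $C$. Every path that forms a theta graph with $C$ is longer than the shorter arc between its ends. If two walks of an $L$-triple form $C$, then the third is no longer than either of them, so it equals one of them. Exactly two closed walks of that triple are then in $\cW$. Hence $\cW$ has the 3-walk property. It is not realizable, because $C$ is the binary sum of the other facial cycles, which lie in $\cC_L\setminus\cW$.
\end{proof}

\section{Stability}\label{sec:stable}

We now consider an arbitrary function $f:\cC_L\to\Gamma$, not necessarily invariant under rotation.

\begin{definition}[Defect and distance]
To \emph{test} a triple, rotate each of its three closed walks by an independent, uniformly random number of steps, and check \eqref{eq:triple} for the rotated walks. The \emph{defect} $\eps(f)$ is the probability that the test of a uniformly random $L$-triple fails. The \emph{distance} $\delta(f)$ is the minimum, over gain functions $s$, of the proportion of $\cC_L$ on which $f\ne s$.
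\end{definition}

The triples $(W,v,v)$ check invariance under rotation. Thus $\eps(f)=0$ exactly when $f$ has the 3-walk property, while $\delta(f)=0$ exactly when $f$ is realizable.

In Sections~\ref{sec:random} and~\ref{sec:long} all implied constants are absolute. In Sections~\ref{sec:main} and~\ref{sec:lower} they may depend on $G$.

\subsection{Random systems of walks}\label{sec:random}

A \emph{stationary} walk of length $k$ takes each $xy$-walk of that length with probability $\lambda^{-k}\phi(x)\phi(y)$. Its subwalks are stationary, and given its ends it is uniform. For $k=0$ it is a vertex with distribution $\pi$. A \emph{random triple of type} $(k_1,k_2,k_3)$, where $k_3\ge t$, is obtained by cutting a uniform closed walk of length $k_1+k_2$ as $W_1W_2\inv$ and then choosing $W_3$ uniformly. In a bipartite graph the $k_i$ must have equal parity.

A system of walks attached to one another at prescribed positions is a homomorphism $\psi$ to $G$ from a graph $H$ made of the corresponding paths. Thus $H$ is a cycle for a closed walk, and a theta graph for a triple of nontrivial walks. Put
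\[
\mu(\psi)=\lambda^{-|E(H)|}\prod_{u\in V(H)}\phi(\psi(u))^{2-\deg_H(u)}.
\]
A random system is \emph{generic} if it takes each value $\psi$ with probability $O(\mu(\psi))$. An \emph{ear} of $H$ is a path of length at least $t$, possibly with equal ends, whose inner vertices have degree $2$.

\begin{lemma}\label{lem:generic}
Generic systems have the following properties.
\begin{itemize}
\item[{\rm[i]}] Stationary walks, uniform closed walks of length at least $t$, and the disjoint union of two independent generic systems are generic.
\item[{\rm[ii]}] A generic system remains generic if we delete an ear, or add an ear of feasible length mapped to a uniformly random walk.
\item[{\rm[iii]}] If an event has probability $\eta$ for a uniform closed walk of length at least $t$, it has probability $O(\eta)$ for a generic closed walk of that length. The same holds for random and generic triples of a type with entries at least $t$.
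\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:mix}, the number of closed walks of a feasible length $k\ge t$ is between $\lambda^k/2$ and $4\lambda^k$. This and the definitions give [i]. Adding an ear of length $k$ from $x$ to $y$ multiplies $\mu$ by $1/(\lambda^k\phi(x)\phi(y))$, which is $\Theta(1/N_k(x,y))$. This gives [ii]. It also shows that the probabilities for uniform closed walks and for random triples are $\Theta(\mu)$, which gives [iii].
\end{proof}

Every system below is built by a bounded number of these operations. In a bipartite graph, some lengths will depend on the sides of a bounded number of independent vertices. We then condition on those sides, which costs only a constant factor. Since genericity is an upper bound, it applies equally to a system that is defined only on some event.

To \emph{resample} a subwalk is to replace it by a uniform walk with the same ends and length.

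\begin{lemma}\label{lem:resample}
Let $2t\le m\le k$, and let $g$ be a rotation-invariant function on the closed walks of length $k$. Suppose that resampling the first $m$ steps of a uniform closed walk changes $g$ with probability at most $\eta$. Then $g$ is constant outside a proportion $O(k\eta/m)$ of the closed walks.
\end{lemma}

\begin{proof}
Suppose two generic closed walks coincide outside a fixed cyclic interval of $m$ steps. Resampling that interval produces one common walk from both. By Lemma~\ref{lem:generic}[iii], their values of $g$ differ with probability $O(\eta)$.

Let $W,W'$ be uniform closed walks that start on the same side and are otherwise independent. By invariance under rotation, $g(W)$ and $g(W')$ are independent and identically distributed. Write $W[i,j]$ for the part of $W$ between positions $i$ and $j$. For $t\le j\le k-t$ form the closed walk
\[
U_j=B\,W'[t,j]\,B_j\,W[j+t,k],
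\]
where $B$ and $B_j$ are uniform walks of length $t$ with the required ends. It arises from $W$ and $W'$ by adding two ears and deleting two others, so it is generic.

The walks $W$ and $U_t$ coincide outside an interval of $2t$ steps, and so do $U_{k-t}$ and $W'$. If $0<j'-j\le m-t$, then $U_j$ and $U_{j'}$ coincide outside an interval of $m$ steps. So we pass from $W$ to $W'$ in $O(k/m)$ moves, and $g(W)\ne g(W')$ has probability $O(k\eta/m)$. Fixing a suitable $W'$ proves the lemma.
\end{proof}

\subsection{Long triples}\label{sec:long}

Call a type of $L$-triple \emph{long} if its entries are at least $L/2-6$. The number of long types is bounded. The next theorem uses only these types, and its constant depends neither on the graph nor on the group.

\begin{theorem}\label{thm:uniform}
Let $L\ge20t$, $0<\eps\le1$ and $f:\cC_L\to\Gamma$. Suppose that, for each long type, the test of a random triple of that type fails with probability at most $\eps$. Then there is a gain function $s$ such that, for each $k\in\{L-1,L\}$, we have $f=s$ on all but a proportion
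\[
O\left(\eps+\frac{L\eps}{\max\{1,\log_\lambda(\pi_*/\eps)\}}\right)
\]
of the closed walks of length $k$. In particular, this proportion is $O(L\eps)$.
\end{theorem}

\begin{proof}
Put $\ell=\lfloor L/2\rfloor-2$. Then $\ell\ge8t$, and every type with entries in $[\ell-1,\ell+2]$ is long. For random elements of $\Gamma$, write $\alpha\approx\beta$ if $\alpha\ne\beta$ has probability $O(\eps)$.

\medskip\noindent\emph{Step 1. Reduction to invariant functions.}
Repeat a test of long type $(k_1,k_2,k_3)$, changing only the random rotation of its first closed walk. This shows that $f$ differs on two independent rotations of a uniform closed walk of length $k_1+k_2$ with probability at most $2\eps$. Replace $f$ on each rotation class by its most frequent value there. This alters at most a proportion $2\eps$ of the closed walks of that length.

Permutations of long types are long, and $L-1$ and $L$, when feasible, are among these lengths. We may therefore assume that $f$ is invariant under rotation and, by Lemma~\ref{lem:generic}[iii], that \eqref{eq:triple} holds with $\approx$ for every generic triple of long type.

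\medskip\noindent\emph{Step 2. Splitting a closed walk.}
We claim that for each $q\in[\ell,2\ell-t]$ there are functions $\gamma_q,\gamma'_q$ on walks such that
\begin{equation}\label{eq:split}
f(XQ)\approx\gamma_q(X)+\gamma'_q(Q)
\end{equation}
for every generic closed walk $XQ$ with $|Q|=q$ and $2\ell\le|XQ|\le2\ell+2$.

It suffices to treat uniform $XQ$. Add uniform walks $X'$ and $Q'$, of lengths $2\ell-q$ and $q$, with the same ends as $X$ and $Q$ respectively. Write $Q=Q_1Q_2$ and $Q'=Q_3Q_4$ with $|Q_1|=|Q_4|=\ell$. Add a uniform walk $B$ of length $2\ell-q$ from the end of $Q_3$ to the start of $Q_2$. The triples
\[
(Q_1,\;Q_3B,\;(Q_2X)\inv)\qquad\text{and}\qquad(BQ_2,\;Q_4,\;(XQ_3)\inv)
\]
have long type. They are generic, being obtained by deleting the ears $X',Q_4$ and $X',Q_1$ respectively. Both have a rotation of $XQ_3BQ_2$ among their closed walks. Eliminating its value gives
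\[
f(XQ)-f(XQ')\approx f(Q_1B\inv Q_3\inv)+f(BQ_2Q_4\inv).
\]
The same holds with $X'$ in place of $X$, so
\[
f(XQ)\approx f(XQ')+\bigl(f(X'Q)-f(X'Q')\bigr).
\]
By averaging, fix one $X'$ and one $Q'$ for each pair of ends so that this remains true for each of the at most three lengths of $XQ$. The two terms on the right define $\gamma_q(X)$ and $\gamma'_q(Q)$.

\medskip\noindent\emph{Step 3. A random gain function.}
Choose independent vertices $r,r'$ with distribution $\pi$. Then choose the following walks uniformly and independently, taking the first stated length when it is feasible:
\begin{itemize}
\item for each vertex $v$, two $rv$-walks $R_v,R'_v$ of length $\ell$ or $\ell-1$;
\item for each vertex $v$, an $r'v$-walk $S_v$ of length $t$ or $t+1$;
\item for each feasible $j\in[t,2\ell]$, an $rr'$-walk $Z_j$ of length $j$.
\end{itemize}
We call these choices the \emph{frame}. For one fixed direction $e$ of each link, from $y$ to $z$, put $s(e)=f(R_yeR_z\inv)$ and $s(e\inv)=-s(e)$. For a loop $e$ at $y$, put $s(e)=f(R'_yeR_y\inv)-f(R'_yR_y\inv)$. For an $xy$-walk $P$ of length at most $\ell/2$, define
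\[
F(P)=f(Z_jS_xPR_y\inv),\qquad \Delta(P)=F(P)-F(x)-s(P),
\]
where $j$ is chosen so that the closed walk has length $2\ell$. Note that $j\ge\ell/2-t-1\ge t$.

In this step and the next we consider a stationary walk independent of the frame. A random object is \emph{external} if it is determined by the frame, the side on which this walk starts, and further random choices made with no other knowledge of the walk. Write $\alpha\simeq\beta$ if $\alpha\approx\beta+\kappa$ for some external $\kappa$.

For a subwalk $P$ of the stationary walk, the closed walk defining $F(P)$ is generic: it arises from $r,r',P$ by adding three ears. The length $q=|S_xPR_y\inv|$ is external and lies in $[\ell,2\ell-t]$. Hence \eqref{eq:split} gives
\begin{equation}\label{eq:exchange}
F(P)\simeq f(ZS_xPR_y\inv)
\end{equation}
for every external walk $Z$ that makes the closed walk on the right generic, of length in $[2\ell,2\ell+2]$. Indeed, one can take $\kappa=\gamma_q(Z_j)-\gamma_q(Z)$.

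Now let $e$ be a stationary walk of length $1$, from $y$ to $z$. Write $F(y)=f(UR_y\inv)$ with $U=Z_jS_y$. We have
\[
f(UeR_z\inv)\approx F(y)+s(e).
\]
For a link in its fixed direction this follows from the triple $(U,R_y,R_ze\inv)$, and in the other direction from $(U,R_ze\inv,R_y)$. For a loop it follows from $(U,R'_y,R_y)$ and $(U,R'_y,R_ye\inv)$. Each of these triples has long type. Each arises from $r,r',e$ by adding four distinct walks of the frame as ears, so it is generic. By \eqref{eq:exchange} we conclude that
\begin{equation}\label{eq:edge}
\Delta(e)\simeq0.
\end{equation}

\medskip\noindent\emph{Step 4. Additivity of $\Delta$.}
Let $P_1P_2$ be stationary, of length at most $\ell/2$, with $P_1$ from $x$ to $y$ and $P_2$ from $y$ to $z$. We claim that
\begin{equation}\label{eq:add}
\Delta(P_1P_2)\simeq\Delta(P_1)+\Delta(P_2).
\end{equation}
Put $q=\ell+t+|P_2|\le2\ell-t$. Choose a vertex $u$ from $\pi$, conditioned on $q$ being feasible for $y,u$. Choose independent uniform $ur'$-walks $Y_1,Y_2$ and $ru$-walks $Y_3,Y_4$ such that
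\[
X_1=Y_1S_xP_1,\qquad X_2=Y_2S_y,\qquad Q_1=P_2R_z\inv Y_3,\qquad Q_2=R_y\inv Y_4
\]
have lengths $2\ell-q$, $2\ell-q$, $q$ and $q$. The $Y_i$ are external. Their lengths are at least $t$, because $\ell/2-2t-1\ge t$. Each closed walk $X_iQ_j$ is generic, as it arises from $u,r,r'$ and a stationary walk by adding four ears. By \eqref{eq:exchange} and then \eqref{eq:split},
\begin{multline*}
F(P_1P_2)-F(P_1)-F(P_2)+F(y)\\
\simeq f(X_1Q_1)-f(X_1Q_2)-f(X_2Q_1)+f(X_2Q_2)\approx0.
\end{multline*}
This is \eqref{eq:add}.

\medskip\noindent\emph{Step 5. Blocks with no error.}
Given the frame, let $\eta_j$ be the probability that $\Delta$ differs on two stationary walks of length $j$ that start on the same side and are otherwise independent. The same external objects can be used for both walks. Hence \eqref{eq:edge} and \eqref{eq:add} give
\begin{equation}\label{eq:subadd}
\mathbb E\eta_1=O(\eps),\qquad \eta_{i+j}\le\eta_i+\eta_j+\xi_{i,j}\quad(i+j\le\ell/2),
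\end{equation}
where $\xi_{i,j}\ge0$ and $\mathbb E\xi_{i,j}=O(\eps)$, the expectations being over the frame. In particular $\mathbb E\eta_j\le C_0j\eps$ for an absolute constant $C_0\ge1$.

The point of this step is that $\eta_j$ cannot be very small without vanishing. Every walk of length $j$ has stationary probability at least $\pi_*\lambda^{-j}$. So either $\eta_j=0$ or $\eta_j\ge\pi_*\lambda^{-j}$.

Let $b$ be the largest integer in $[1,\ell/4]$ with $4C_0\lambda^{3b}\eps\le\pi_*$, if there is one. As $b\le\lambda^{2b}$, Markov's inequality shows that $\eta_b=0$ with probability at least $3/4$. If there is no such integer, put $b=1$; then $\eta_b\le4C_0\eps$ with probability at least $3/4$. Since $\lambda\ge\sqrt2$, in both cases
\[
b=\Omega\bigl(\min\{\ell,\max\{1,\log_\lambda(\pi_*/\eps)\}\}\bigr).
\]
It is therefore enough to prove the theorem with the bound $O(\theta)$, where $\theta=\ell\eps/b\ge\eps$. We may assume that $\theta$ is below a small absolute constant.

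Choose a multiple $m$ of $b$ in $[\ell/4,\ell/2]$, so that $m\ge2t$. By \eqref{eq:subadd} and Markov's inequality, with probability at least $1/2$ we have
\begin{equation}\label{eq:etam}
\eta_m\le\frac mb\,\eta_b+\sum_{i=1}^{m/b-1}\xi_{ib,b}=O(\theta).
\end{equation}

\medskip\noindent\emph{Step 6. Comparison of $f$ and $s$.}
Put $g=f-s$. This function is invariant under rotation and satisfies the same triples as $f$. Let $P$ be stationary of length $m$, from $x$ to $y$. Let $P'$ be a resampling of $P$, and let $Q$ be a uniform $yx$-walk of length $q=2\ell-m$. By \eqref{eq:split},
\[
f(PQ)-f(P'Q)\approx\gamma_q(P)-\gamma_q(P')\approx F(P)-F(P').
\]
Thus $g(PQ)-g(P'Q)\approx\Delta(P)-\Delta(P')$. By Markov's inequality we can fix a frame for which this relation fails with conditional probability $O(\eps)$ and \eqref{eq:etam} also holds. This fixes $s$.

Both $P$ and $P'$ are stationary. Comparing each with a third stationary walk starting on the same side shows that $\Delta(P)\ne\Delta(P')$ has probability at most $2\eta_m$. By \eqref{eq:mix}, $PQ$ takes every closed walk of length $2\ell$ with probability $\Theta(\lambda^{-2\ell})$. Lemma~\ref{lem:resample} now shows that $g$ has a constant value $\kappa$ on all but a proportion $O(\theta)$ of these closed walks. As $\theta$ is small, some satisfied triple of type $(\ell,\ell,\ell)$ has value $\kappa$ on all three of its closed walks. Hence $\kappa=0$.

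Suppose that $G$ is not bipartite. Let $PQ$ now be a uniform closed walk of length $2\ell-1$ with $|P|=\ell$, and resample $P$ to $P'$. The generic triple $(P,P',Q\inv)$ shows that $g(PQ)\ne g(P'Q)$ has probability $O(\theta)$. By Lemma~\ref{lem:resample}, $g$ has a constant value $\kappa'$ on all but a proportion $O(\theta)$ of the closed walks of length $2\ell-1$. Triples of type $(\ell,\ell-1,\ell)$ give $2\kappa'=0$. So adding $\kappa'$ to every $s(e)$ gives another gain function. It has the same gains on even closed walks, and with it $\kappa'$ becomes $0$.

Finally, let $k\in\{L-1,L\}$ be feasible for closed walks, and take a random triple of the long type $(\lceil k/2\rceil,\lfloor k/2\rfloor,2\ell-\lceil k/2\rceil)$. Its first closed walk is uniform of length $k$. The other two are generic, of length $2\ell$ or $2\ell-1$. Hence $g$ vanishes on the first with probability $1-O(\theta)$.
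\end{proof}

The theorem gives a randomized test for the decision problem of \cite{NSZ}. Once $L\ge20t$, its number of queries does not otherwise depend on the graph.

\begin{corollary}
Let $L\ge20t$ and $0<\delta<1$, and let $\cW\subseteq\cC_L$ be given by membership queries. There is a test with $O(L/\delta)$ queries that always accepts if $\cW$ is realizable. It rejects with probability at least $2/3$ if every signature is wrong on more than a proportion $\delta$ of the closed walks of length $L$, or of those of length $L-1$.
\end{corollary}

\begin{proof}
In the second case some long type has failure probability $\Omega(\delta/L)$. Test $O(L/\delta)$ random triples of each long type.
\end{proof}

\subsection{The stable characterization}\label{sec:main}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is a constant $C_G$, depending only on $G$, with the following property. Let $L\ge\min\{2D+2,\lfloor2(n+2)/3\rfloor\}$, or more generally let $L\ge1$ be sufficient for $G$. Then every $f:\cC_L\to\Gamma$ satisfies
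\[
\delta(f)\le C_G\,\frac{L\,\eps(f)}{\log(2/\eps(f))},
\]
where the right side is $0$ if $\eps(f)=0$.
\end{theorem}

\begin{proof}
Write $\eps=\eps(f)$ and $\theta=L\eps/\log(2/\eps)$. By Theorem~\ref{thm:diam} and Corollary~\ref{cor:order}, $L$ is sufficient, so we may assume $\eps>0$.

There are $O(\lambda^{k_1+k_2+k_3})$ triples of type $(k_1,k_2,k_3)$. A type is determined by its three pairwise sums, whose total is $2(k_1+k_2+k_3)$. Summing three geometric series shows that there are $O(\lambda^{3L/2})$ $L$-triples. The type with all entries $\lfloor L/2\rfloor$ gives a matching lower bound. Similarly $|\cC_L|=\Theta(\lambda^L)$.

Since some outcome of the test fails, $\eps=\Omega(L^{-3}\lambda^{-3L/2})$. For $L<20t$ this bounds $\theta$ away from zero, and we are done. For $L\ge20t$ it gives $\log(2/\eps)=O(L)$, so $\eps=O(\theta)$.

A random triple of type $(k_1,k_2,k_3)$, with $k_3\ge t$, takes each value with probability $O(\lambda^{-k_1-k_2-k_3})$. If it is an $L$-triple, its test therefore fails with probability
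\begin{equation}\label{eq:type}
O(\lambda^{3L/2-k_1-k_2-k_3}\eps).
\end{equation}
For long types this is $O(\eps)$. Theorem~\ref{thm:uniform} gives a gain function $s$ that differs from $f$ on a proportion $O(\theta)$ of the closed walks of lengths $L-1$ and $L$.

Let $L'\in\{L-1,L\}$ be the greatest length that occurs in $\cC_L$. For each length $k$ that occurs, test a random triple of type $(\lceil k/2\rceil,\lfloor k/2\rfloor,L'-\lceil k/2\rceil)$. After rotation, its first closed walk is uniform of length $k$. The other two have lengths in $\{L-1,L\}$ and take each value with probability $O(\lambda^{-L})$. By \eqref{eq:type}, $f\ne s$ on a proportion $O(\theta+\lambda^{(L-k)/2}\eps)$ of the closed walks of length $k$. Consequently
\[
\delta(f)=O\Bigl(\sum_{k\le L}\lambda^{k-L}\bigl(\theta+\lambda^{(L-k)/2}\eps\bigr)\Bigr)=O(\theta).\qedhere
\]
\end{proof}

\subsection{Optimality of the rate}\label{sec:lower}

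For $\eps(f)<\lambda^{-L/4}$, Theorem~\ref{thm:main} gives the linear bound $\delta(f)=O(\eps(f))$. In the whole remaining range, its rate cannot be improved for any graph.

\begin{theorem}\label{thm:lower}
Let $\Gamma=\Z_2$. There is $c_G>0$ such that, for all large $L$ and all $\eps\in[\lambda^{-L/4},1]$, some rotation-invariant set $\cW\subseteq\cC_L$ satisfies
\[
\eps(\cW)\le\eps\qquad\text{and}\qquad\delta(\cW)\ge c_G\min\Bigl\{1,\frac{L\eps}{\log(2/\eps)}\Bigr\}.
\]
\end{theorem}

\begin{proof}
Let $c_0>0$ be small in terms of $G$, and let $k\le L/3$ satisfy $L\lambda^{-k}\le c_0$. Given a walk $M$ of length $k$, an \emph{occurrence} in a closed walk of length at least $k$ is a position at which $M$ or $M\inv$ begins, the walk being read cyclically. Shorter closed walks have no occurrences. Let $\cW_M$ consist of the members of $\cC_L$ with an odd number of occurrences.

In a triple, an occurrence lying within one $W_i$ is counted in exactly two of the closed walks. So a violated triple has an occurrence running across one of the two junctions of one of its closed walks. There are $O(k)$ such positions, and each prescribes $k$ steps. Counting by types as before gives
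\begin{equation}\label{eq:defect}
\eps(\cW_M)\le C_1k\lambda^{-k},\qquad C_1=C_1(G).
\end{equation}

We now choose $M$. Let $h\in\{L-1,L\}$ be even, and let $W$ be uniform among the closed walks of length $h$, of which there are at least $\lambda^h$. Consider the event that the initial segment of $W$ of length $k$, or its inverse, also begins at another given position. If the two segments share no step, it has probability $O(\lambda^{-k})$. For fewer than $2k$ positions they overlap, in a union of length $k+i$ with $0<i<k$. That union is determined by its first $i$ steps if the segments are equal, and by its first $\lceil(k+i)/2\rceil$ steps if they are inverse. The probability is then $O(\lambda^{-k/2})$. The total over all positions is $O(L\lambda^{-k}+k\lambda^{-k/2})$, which is at most $1/2$ when $c_0$ is small.

There are at most $n\lambda^k$ walks of length $k$. So for some $M$, with probability at least $\lambda^{-k}/(2n)$, the walk $W$ begins with $M$ and has no other occurrence. The $h$ rotations of this event are disjoint. Together with a union bound, this gives
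\[
\frac{h\lambda^{-k}}{2n}\le\Pr(W\in\cW_M)\le2h\lambda^{-k}\le2c_0.
\]

Take any signature. If all its even closed walks are positive, it disagrees with $\cW_M$ on $W$ with probability at least $h\lambda^{-k}/(2n)$. Otherwise there are closed walks of both signs at every vertex, all of one even length $h_0$. By padding with walks $ee\inv$, we may take $h_0$ to depend only on $G$. Every closed walk of length $h-h_0$ can be prefixed by one of these so as to become negative. Hence $W$ is negative with probability at least $\lambda^{-h_0}/n$, which is at least $3c_0$ when $c_0$ is small. The signature then disagrees with $\cW_M$ with probability at least $c_0\ge L\lambda^{-k}$. Closed walks of length $h$ form a proportion $\Omega(1)$ of $\cC_L$, so
\[
\delta(\cW_M)=\Omega(L\lambda^{-k}).
\]

Finally, take the least $k$ with $L\lambda^{-k}\le c_0$ and $C_1k\lambda^{-k}\le\eps$. Since $\eps\ge\lambda^{-L/4}$, we have $k\le L/3$ for large $L$, and \eqref{eq:defect} gives $\eps(\cW_M)\le\eps$. One of the two conditions fails for $k-1$. If it is the first, then $L\lambda^{-k}>c_0/\lambda$. If it is the second, then $k=O(\log(2/\eps))$ and $\lambda^{-k}=\Omega(\eps/k)$. Either way we obtain the stated bound on the distance.
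\end{proof}

\section{Further Discussion}

The form of Theorem~\ref{thm:uniform} that is independent of the graph is also best possible up to constant factors, in the following two senses.

First, the bound $O(L\eps)$ cannot be improved. Let $G$ have one vertex and $d$ loops, so that $t=1$, and let $M$ consist of two different loops. Fix an even $L\ge20$ and let $d$ grow. Each test of $\cW_M$ of long type fails with probability $O(d^{-2})$, with an absolute constant. The set $\cW_M$ contains a proportion $(2+o(1))Ld^{-2}$ of the closed walks of length $L$. A signature makes either none of these walks negative, or at least a proportion $1/d$. So every signature is wrong on a proportion $\Omega(Ld^{-2})$ of them.

Second, the hypothesis $L\ge20t$ cannot be weakened to $L\ge t$. Attach $d$ loops to the apex of the pyramid in Proposition~\ref{prop:sharp}. Then $\lambda\ge d$, and all other eigenvalues have absolute value at most $3$, by Weyl's inequalities. For large $d$ we have $\phi(x)\ge\lambda^{-D}/2$ at every vertex, so $t\le2D+1=L$. The set $\cW$ of that proposition still satisfies every $L$-triple. Yet no signature agrees with it on all closed walks of length $L$, as one sees from the four faces after padding the base triangle with walks $ee\inv$.

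For a fixed graph we have found the order of magnitude of the rate, but not its leading constant.

\begin{problem}
Fix $G$ and $\alpha>0$. As $L\to\infty$, does the greatest distance $\delta(\cW)$ among sets $\cW\subseteq\cC_L$ of defect at most $\alpha(\log_\lambda L)/L$ converge? If so, does the limit depend on $G$?
\end{problem}

\end{document}
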